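\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\FC}{\mathbf{FalseClaims}}
\newcommand{\Lists}{\mathbf{Lists}}
\newcommand{\Table}{\mathbf{Table}}
\newcommand{\Judge}{\mathbf{Judge}}
\newcommand{\Try}{\mathbf{Try}}
\newcommand{\Sky}{\mathbf{Skyline}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\champ}{\operatorname{top}}
\newenvironment{alg}[3]
 {\par\medskip\hrule\smallskip\noindent\textbf{Algorithm} #1\\
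  \textbf{input:} #2\\ \textbf{output:} #3\par\smallskip\hrule
  \begin{enumerate}\setlength{\itemsep}{1pt}}
 {\end{enumerate}\hrule\medskip}

\title{Optimal Skyline Computation in Every Dimension,\\ with Noisy or Exact Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by crowdsourcing, Groz and Milo [PODS'15] and Groz, Mallmann-Trenn, Mathieu and Verdugo [LATIN'20] asked how many unreliable comparisons are needed to find the \emph{skyline} of $n$ points in $\mathbb{R}^d$, that is, the points that no other point dominates. For a skyline of size $k$ and failure probability $\delta$, the best bounds were $O(nd\log(dk/\delta))$ and $O(ndk\log(k/\delta))$. They are tight in low dimension, and high dimension was left open.

We settle the question for all $d\ge2$ and all values of the other parameters. If each comparison is wrong with probability $\eta\in[0,1/3]$, then the optimal expected number of comparisons is
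\[
\Theta\left(nd\left(\log\Big(2+\frac kd\Big)+\frac{\log(k/\delta)}{\log(1/\eta)}\right)\right).
\]
The algorithm does not need to know $k$. For constant noise the bound is $\Theta(nd\log(k/\delta))$. For exact comparisons it is $\Theta(nd\log(2+k/d))$, which determines the randomized comparison complexity of the classical maxima problem in every dimension. In particular, when $k\le d$, a constant number of exact comparisons per input number is enough, while noise costs a factor of order $\log k$.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Feige, Raghavan, Peleg and Upfal~\cite{FRPU94}, the cost of searching, sorting and selecting with unreliable comparisons has been well understood. In these problems every item has a single value. In many applications an item is instead rated on several criteria, and the items worth keeping are those that no competitor beats outright. They form the \emph{skyline}, also called the set of maxima or the Pareto front.

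Groz and Milo~\cite{GM15} introduced the skyline problem with noisy comparisons. A query asks which of two items is better on one criterion, and the answer may be wrong. Consider $n$ items, $d$ criteria, a skyline of size $k$ and failure probability $\delta$. Groz, Mallmann-Trenn, Mathieu and Verdugo~\cite{GMMV20} gave algorithms with $O(nd\log(dk/\delta))$ and $O(ndk\log(k/\delta))$ queries, and a lower bound of $\Omega(nd\log k)$. These bounds meet when $k$ is constant or $d$ is at most polynomial in $k$. They left open the complexity in higher dimension. As far as we know, the dependence on $d$ was open even for exact comparisons.

\paragraph{Our results.}
We determine the query complexity up to an absolute constant factor, as a function of $n,d,k,\delta$ and the noise rate $\eta$. Table~\ref{tbl} gives a summary.

\begin{itemize}
\item \textbf{An Optimal Algorithm:}
We compute the skyline with an expected number of queries
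\[
O\left(nd\log(2+k/d)+nd\,\frac{\log(k/\delta)}{\log(1/\eta)}\right),
\]
without knowing $k$ (Theorem~\ref{thm:upper}). For constant noise this is $O(nd\log(k/\delta))$. For $\eta=0$ the second term vanishes and the algorithm never errs.

\item \textbf{Matching Lower Bounds:}
Both terms are necessary for all $d\ge2$ and $1\le k\le n$, even on inputs without ties (Theorems~\ref{thm:noisylower} and~\ref{thm:exactlower}).

\item \textbf{Separation Between the Exact and the Noisy Model:}
Constant noise multiplies the complexity by $\Theta(\log(2k)/\log(2+k/d))$ (Corollary~\ref{cor:sep}). This is a constant for $k\ge d^2$ and is $\Theta(\log(2k))$ for $k\le d$.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & \textbf{Earlier upper bounds} & \textbf{Earlier lower bound} & \textbf{This paper}\\ \hline
$\eta=1/3$ & $O(nd\log(dk/\delta))$, $O(ndk\log(k/\delta))$ & $\Omega(nd\log k)$ & $\Theta(nd\log(k/\delta))$\\ \hline
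$\eta=0$ & $O(nd\log(dk))$, $O(ndk)$ & $\Omega(nd+n\log k)$ & $\Theta(nd\log(2+k/d))$\\ \hline
\end{tabular}
\caption{Query complexity of \textsc{skyline} at the two extreme noise rates.}
\label{tbl}
\end{table}

We count queries only. We make no attempt to optimize the running time, the number of rounds or the constants.

\paragraph{Technical Contributions.}
We start from the idea behind the \textsc{top-$k$} bounds of Cohen-Addad, Mallmann-Trenn and Mathieu~\cite{CMM18}: the price of noise is set by the few elements that matter for the output. Their algorithms cut the input into parts, protect each relevant element only with probability $1-1/\mathrm{poly}(k)$, and raise the confidence as candidates drop out. Their lower bounds show that with less effort one of the $k$ outputs passes for an ordinary element.

For skylines the obstacle is that a union bound over all coordinates costs a factor $\log d$. We avoid it by applying this idea along both axes of the $n\times d$ input. Among $g$ points, each ordered pair has at most one relevant coordinate, namely the first in which the former point exceeds the latter. So at most $g^2$ coordinates need protection, however large $d$ is. Similarly, a sampled point has one relevant skyline point above it. A single tournament lemma handles both cases.

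This removes $\log d$ for constant noise. To get below $\log k$ at small noise rates we must also avoid sorting the coordinates. Each coordinate is used only to check the dominance relations that have survived so far, and at most $g^2$ relations are ever refuted. We show how to find the false inequalities in an arbitrarily long list at a cost that depends only on the number of elements and the number of false inequalities. When the latter is moderate, the procedure makes only a constant number of searches per element on average. This is why the two terms of our bound add instead of multiplying.

\subsection{Previous Work}

The exact problem goes back to Kung, Luccio and Preparata~\cite{KLP75}. Kirkpatrick and Seidel~\cite{KS85} proved the bound $\Theta(n\log k)$ for $d\in\{2,3\}$. For general $d$, sorting every coordinate takes $O(nd\log n)$ comparisons, and extracting the skyline points one by one takes $O(ndk)$. The closest work to ours is~\cite{GM15,GMMV20}, discussed above. In particular, the lower bound $\Omega(nd\log k)$ for constant noise is due to~\cite{GMMV20}. We give a proof that also covers $\delta$ and $\eta$.

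Several of our tools are borrowed. Noisy binary search and tournaments with increasing confidence come from~\cite{FRPU94}. Sampling points, lifting them to skyline points and deleting what these dominate is the method of Das Sarma, Lall, Nanongkai and Xu~\cite{DLNX09} for streaming skylines. Guessing the output size along a doubly exponential sequence appears in~\cite{Chan96} and in~\cite{GM15,CMM18,GMMV20}. Our noisy lower bound follows the exchange argument that~\cite{CMM18} use for \textsc{rank-$k$}, which extends one of Braverman, Mao and Weinberg~\cite{BMW16}.

Goddard, Kenyon, King and Schulman~\cite{GKKS93} gave optimal randomized algorithms for \emph{local sorting} (orienting the edges of a graph on an ordered set) and for \emph{set maxima}. Theorem~\ref{thm:claims} extends both results, and its recursive sampling is inspired by theirs. We need two further properties: the cost must depend only on the false inequalities, and the comparisons must be grouped into few searches. We therefore give a full proof.

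\subsection{Preliminaries}

\subsection*{Notation and Definition of the Models}

The input is a set $X$ of $n$ labelled points in $\mathbb{R}^d$. Ties and coinciding points are allowed. A point $y$ \emph{weakly dominates} $x$ if $x_i\le y_i$ for all $i$. It \emph{dominates} $x$ if moreover one of these inequalities is strict. The \emph{skyline} is the set of points that are not dominated, and $k$ denotes its size. Logarithms are binary.

\begin{definition}
In the \emph{comparison model with noise $\eta\in[0,1/3]$}, a query names points $x,y$ and a coordinate $i$ and asks whether $x_i\ge y_i$. Each answer is flipped independently with probability $\eta$. The case $\eta=0$ is the \emph{exact model}.
\end{definition}

An algorithm is given $n,d,\eta$ and $\delta\in(0,1/3]$. It has \emph{error $\delta$} if on every input it returns the skyline with probability at least $1-\delta$. Our upper bounds use only that each answer is wrong with probability at most $\eta$, conditionally on the past.

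\begin{notation}
Let $\theta=1/\log(1/\eta)<1$, with $\theta=0$ if $\eta=0$. For $m\ge1$ let
\[
\Lambda(m)=\log(2+m/d)+\theta\log(m/\delta).
\]
The function $\Lambda$ is increasing, unbounded and at least $1$. For $a\ge1$ it satisfies
\begin{equation}\label{eq:slow}
\Lambda(am)\le\Lambda(m)+2\log a .
\end{equation}
\end{notation}

A \emph{search} finds the position of an element in a sorted list of other elements. The next lemma is the noisy binary search of~\cite{FRPU94} with the dependence on $\eta$ made explicit. It is proved in Appendix~\ref{app:search}.

\begin{lemma}[Noisy search]\label{lem:search}
A search in a list of length $L\ge1$ can be done with error probability at most $\gamma$ using $O(\log(L+1)+\theta\log(1/\gamma))$ comparisons.
\end{lemma}

\subsection*{Organization of the Paper}

Section~\ref{sec:tight} builds the algorithm in three steps and proves that the noise term is necessary. Section~\ref{sec:exact} proves that the other term is necessary and compares the two models.

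\section{Tight Query Complexity}\label{sec:tight}

We first treat a single coordinate (Section~\ref{sec:claims}), then a group of points (Section~\ref{sec:table}), and then the whole input (Section~\ref{sec:skyline}).

\subsection{The \textsc{False-Claims} Problem}\label{sec:claims}

Let $V$ be a finite set with an unknown strict total order. A \emph{claim} is an ordered pair $(u,v)$ of distinct elements. It is \emph{true} if $u<v$ and \emph{false} otherwise.

In this subsection the order is accessed only through error-free searches. A search in a list of length $L\ge1$ is \emph{charged} $\log(L+1)+\rho$. Here $\rho\ge0$ is a fixed number that will later pay for reliability. A single comparison is a search with $L=1$. Put
\[
c=2^{12},\qquad C=6c,\qquad \kappa(t)=\log t+\rho .
\]

\begin{theorem}\label{thm:claims} {\bf (Algorithms for \textsc{False-Claims} and Sorted Lists)}
Let $t\ge c$ be an integer.
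\begin{enumerate}
\item For every set $R$ of claims, $\FC(V,R,t)$ returns the false ones. If there are $e$ of them, its expected charge is at most $C(|V|+e/t)\,\kappa(t)$.
\item For every family $\calS$ of subsets of $V$, $\Lists(V,\calS,t)$ returns the $t$ smallest elements of each set in sorted order (the whole set if it has fewer). Its expected charge is at most $40C(|V|+|\calS|/t)\,\kappa(t)$. By symmetry, the same holds for the $t$ largest elements.
\end{enumerate}
\end{theorem}

Note that the first bound does not depend on $|R|$, and that the algorithm is not told $e$.

\subsubsection{Upper Bound -- Proof of Theorem~\ref{thm:claims}}

The two procedures call each other. Write $\Out(u)=\{v:(u,v)\in R\}$. The idea of $\FC$ is to enclose $u$ between two sampled elements of $\Out(u)$. Few elements of $\Out(u)$ lie between these two, and only those are compared with $u$.

\begin{alg}{$\Lists(V,\calS,t)$}{set $V$, family $\calS$, parameter $t$}{the $t$ smallest elements of each $S\in\calS$, sorted}
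\item If $|V|\le t$, sort $V$ by insertion and read off the answer.
\item Put each element in $V_1$ independently with probability $1/c$. Call $\Lists(V_1,(S\cap V_1)_{S\in\calS},t^2)$. Let $r(S)$ be the $t$th smallest element of $S\cap V_1$, if there is one.
\item Call $\FC$ on $V$, with parameter $t^5$ and the claims $(r(S),v)$ for $v\in S\setminus\{r(S)\}$. This determines $K(S)=\{v\in S:v\le r(S)\}$. If $r(S)$ does not exist, let $K(S)=S$.
\item Call $\FC$ on $V$, with parameter $t^5$ and one claim for each pair that lies in a common $K(S)$. This sorts every $K(S)$. Output its first $t$ elements.
\end{alg}

\begin{alg}{$\FC(V,R,t)$}{set $V$, claims $R$, parameter $t$}{the false claims of $R$}
\item If $|V|\le t$, sort $V$ by insertion and read off the answer.
\item Put each element in $V_1$ independently with probability $1/c$. Call $\Lists$ on $V_1$ to list the $t^2$ smallest elements of each set $\Out(u)\cap V_1$, and search for each $u\in V$ in its list.

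Call $u$ \emph{high} if its list has $t^2$ elements, all smaller than $u$. In that case let $\lo(u)=\hi(u)=u$. Otherwise let $\lo(u)$ and $\hi(u)$ be the predecessor and the successor of $u$ in $\Out(u)\cap V_1$, or $-\infty$ and $+\infty$ where these do not exist.
\item Let $V_2$ consist of $V_1$ and the high elements. For $v\in V$ let
\[P(v)=\{\lo(u),\hi(u):(u,v)\in R\}\setminus\{v,-\infty,+\infty\}\subseteq V_2 .\]
Call $\Lists$ on $V_2$ to list the $t^2$ largest elements of each $P(v)$, and search for each $v$ in its list. Call $v$ \emph{low} if its list has $t^2$ elements, all larger than $v$.
\item Let $V_3$ consist of $V_2$ and the low elements. Call $\FC(V_3,R',t^2)$, where $R'=\{(w,v): v\text{ low},\ w\in P(v)\}$.
\item Declare $(u,v)\in R$ true if $v\ge\hi(u)$ and false if $v\le\lo(u)$. In the remaining case compare $u$ with $v$.
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:claims}]
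Every recursive call has a larger parameter and a subset of $V$ as its ground set. We may therefore use downward induction on $t$. When $|V|\le t$, insertion sort is charged at most $|V|\kappa(t)$ and both statements hold.

Now let $|V|>t$, and write $\kappa=\kappa(t)$. The \emph{size} of a call is the quantity $|V|+e/t$ or $|V|+|\calS|/t$ in its bound. Let $\sigma$ be the size of the present call. The bounds are linear in the size, so for recursive calls it suffices to bound expected sizes. We also use $\kappa(t^a)\le a\kappa$.

\medskip\noindent{\bf Correctness.}
In $\Lists$, the set $K(S)$ is an initial segment of $S$ that either equals $S$ or has at least $t$ elements. So the output is right.

In $\FC$, if $u$ is not high, then its list is all of $\Out(u)\cap V_1$ or contains an element above $u$. Hence the search determines $\lo(u)$ and $\hi(u)$. In the same way, if $v$ is not low, then Step~3 determines its order relative to all of $P(v)$. For low $v$, Step~4 does so. Thus the tests of Step~5 need no further search. They give the right verdict because $\lo(u)\le u\le\hi(u)$ and $v\ne u$.

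\medskip\noindent{\bf Charge of $\Lists$.}
The call in Step~2 has expected size $|V|/c+|\calS|/t^2\le\sigma/c$.

Reveal the sample along $S$ in increasing order. This shows that $|K(S)|$ is stochastically dominated by the number of trials until the $t$th success, with success probability $1/c$. Therefore $\E|K(S)|^2\le2c^2t^2\le2t^4$. Each call in Steps~3 and~4 has at most $\sum_S|K(S)|^2$ false claims, so its expected size is at most $|V|+2|\calS|/t\le2\sigma$. The expected charge is at most
\[
40C\cdot\frac\sigma c\cdot2\kappa+2\cdot C\cdot2\sigma\cdot5\kappa\le40C\sigma\kappa .
\]

\noindent{\bf Charge of $\FC$.}
Let $\Gap(u)=\{v\in\Out(u):\lo(u)<v<\hi(u)\}$. This set is empty if $u$ is high. Otherwise it consists of the two runs of unsampled elements of $\Out(u)$ just below and just above $u$. Each run has expected length at most $c$, so $\E|\Gap(u)|\le2c$.

Outside the recursive calls, the algorithm makes at most $2|V|$ searches in lists of length at most $t^2$, and $\sum_u|\Gap(u)|$ comparisons. Their expected charge is at most $(6+2c)|V|\kappa\le3c\sigma\kappa$.

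A high element is the first member of at least $t^2$ false claims, so there are at most $e/t^2$ high elements. Since $t\ge c$, we get $\E|V_1|\le\E|V_2|\le\sigma/c$. Both calls to $\Lists$ have $|V|$ sets, so each has expected size at most $2\sigma/c$.

Let $e'$ be the number of pairs $(w,v)$ with $w\in P(v)$ and $w>v$. Such a pair comes from a claim $(u,v)$ with $v<\hi(u)$. Either this claim is false or $v\in\Gap(u)$. Each claim gives at most two pairs, and so
\[
\frac{\E e'}{t^2}\le\frac{2e+4c|V|}{t^2}\le\frac{4\sigma}{c}.
\]
There are at most $e'/t^2$ low elements, and $R'$ has at most $e'$ false claims. The call in Step~4 thus has expected size at most $9\sigma/c$. Altogether the expected charge is at most
\[
3c\sigma\kappa+40C\cdot\frac{13\sigma}{c}\cdot2\kappa=\Big(\frac12+\frac{1040}{4096}\Big)C\sigma\kappa\le C\sigma\kappa . \qedhere
\]
\end{proof}

\subsection{The \textsc{Dominance} Problem}\label{sec:table}

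For points $x,y$ let $w(x,y)$ be the first coordinate $i$ with $x_i>y_i$, and let $w(x,y)=\infty$ if there is none. The \emph{table} of a set of points lists $w$ for all its ordered pairs. It determines weak dominance and dominance, since $y$ weakly dominates $x$ exactly when $w(x,y)=\infty$. It also determines the lexicographic order, since $x$ is lexicographically larger than $y$ exactly when $w(x,y)<w(y,x)$.

\begin{theorem}\label{thm:table} {\bf (Algorithm for \textsc{Dominance})}
There is an algorithm $\Table(B,\gamma)$ that, given a set $B$ of $g$ points and $\gamma\in(0,1)$, has
\begin{enumerate}
\item probability at least $1-\gamma$ of returning the table of $B$ (probability $1$ if $\eta=0$), and
\item expected query complexity $O\big(gd\,(\log(2+g/d)+\theta\log(g/\gamma))\big)$.
\end{enumerate}
\end{theorem}

\subsubsection{Upper Bound -- Proof of Theorem~\ref{thm:table}}

We begin with the tournament, which we will use once for coordinates and once for points. There are $N$ \emph{items} and $M$ \emph{tasks}. Each task has an unknown set of eligible items and an unknown strict ranking of them. Its \emph{winner} in a set $G$ of items is the best eligible item of $G$, or $\bot$ if there is none.

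\begin{lemma}[Shared tournament]\label{lem:tournament}
Suppose that for every set $G$ of at most $2M$ items and every $\gamma'\in(0,1)$, a procedure $\Judge(G,\gamma')$ returns the winners of all tasks in $G$ with error probability at most $\gamma'$, at expected cost at most
\[\min\{N,2M\}\,(\alpha+\beta\log(1/\gamma')).\]
Then the winners among all $N$ items can be found with error probability at most $\gamma$, at expected cost $O(N(\alpha+\beta\log(2M/\gamma)))$.
\end{lemma}

\begin{proof}
If $N\le2M$, one call suffices. Otherwise, split the items into $\lceil N/M\rceil$ sets of size at most $M$. At level $\ell=1,2,\dots$, merge the current sets in pairs, possibly leaving one alone. Call $\Judge(G,\gamma/(M2^\ell))$ on each resulting set $G$, and keep only the items of $G$ that it returns. There are at most $M$ of these. When only one set remains, output the answers of the last call.

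Fix a task whose overall winner is an item $x$. The calls on the path from the initial set of $x$ to the last call are fixed in advance, one per level. If they are all correct, then $x$ is kept throughout and is output for this task, whatever the other calls do. For a task with winner $\bot$ it suffices that the last call is correct. A union bound over tasks and levels bounds the error by $M\sum_{\ell\ge1}\gamma/(M2^\ell)=\gamma$.

Every level has $2^\ell<2N/M$, so it makes $\lceil N/(M2^\ell)\rceil\le3N/(M2^\ell)$ calls. The expected cost is at most $\sum_{\ell\ge1}6N2^{-\ell}(\alpha+\beta\log(M/\gamma)+\beta\ell)$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
The items are the $d$ coordinates, and the tasks are the $M=g^2$ ordered pairs of points. Coordinate $i$ is eligible for $(x,y)$ if $x_i>y_i$, and smaller indices rank better. The overall winners form the table. It remains to build $\Judge(G,\gamma')$. Let
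\[
d'=\min\{d,2g^2\},\qquad t=\max\{c,\lceil g/d'\rceil\}.
\]
Then $|G|\le d'$ and $\log t=O(\log(2+g/d))$.

\medskip\noindent{\bf Error-free searches.}
For a coordinate $i$, make two copies $x^-,x^+$ of each point. Order the $2g$ copies by the value $x_i$, then by sign (with $-$ first), and then by label. This is a strict total order, and comparing two copies takes at most one query. Moreover, $x_i>y_i$ holds exactly when the claim $(x^-,y^+)$ is false.

Go through $G$ in increasing order. In coordinate $i$, run $\FC$ with parameter $t$ on the claims $(x^-,y^+)$ of those tasks that have no winner yet. Each false claim makes $i$ the winner of its task. Tasks left at the end get $\bot$. There are at most $g^2$ false claims in all. By Theorem~\ref{thm:claims} the expected charge is at most
\[
C(2gd'+g^2/t)\,\kappa(t)\le\mu,\qquad\text{where }\mu=3Cgd'(\log t+\rho).
\]

\noindent{\bf Noisy searches.}
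Let $J=6Cgd'\log t$, so that $J=O(g^4)$, and set $\rho=\theta\log(8J/\gamma')$. Perform each search by Lemma~\ref{lem:search}, with error probability $\gamma'/(8J)$. Its number of queries is then at most a constant times its charge. Abandon the run and start afresh if the total charge would exceed $2\mu$, or if the answers are inconsistent.

Each search is charged at least $1+\rho$, so a run makes at most $2\mu/(1+\rho)\le J$ searches. With probability at least $1-\gamma'/8$ they are all right, and then the run agrees with the error-free run on the same coins. By Markov's inequality, the error-free run exceeds charge $2\mu$ with probability at most $1/2$.

So each run ends with the right answer with probability at least $3/8$, and with a wrong one with probability at most $\gamma'/8$. The expected number of runs is at most $8/3$, and the error probability is at most $\gamma'$. It is zero if $\eta=0$. The expected number of queries is
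\[
O(\mu)=O\big(gd'(\log(2+g/d)+\theta\log g+\theta\log(1/\gamma'))\big).
\]
Lemma~\ref{lem:tournament} applies with $\alpha=O(g(\log(2+g/d)+\theta\log g))$ and $\beta=O(g\theta)$, and gives the theorem.
\end{proof}

\subsection{The \textsc{Skyline} Problem}\label{sec:skyline}

\begin{theorem}\label{thm:upper} {\bf (Oblivious Algorithm for \textsc{Skyline})}
Consider the comparison model with noise $\eta\in[0,1/3]$. Algorithm $\Sky$, which is not given $k$, has
\begin{enumerate}
\item error $\delta$ (and never errs if $\eta=0$), and
\item expected query complexity $O(nd\,\Lambda(k))$ on every input whose skyline has size $k$.
\end{enumerate}
\end{theorem}

The term of $\Lambda(k)$ that depends on the noise cannot be improved.

\begin{theorem}\label{thm:noisylower} {\bf (Lower Bound for \textsc{Skyline} with Noise)}
Let $n,d\ge2$, $1\le k\le n$ and $\eta\in(0,1/3]$. For every algorithm with error $\delta$ there is an input without ties, with at most $k$ skyline points, on which it makes $\Omega(nd\,\theta\log(k/\delta))$ queries in expectation.
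\end{theorem}

\subsubsection{Upper Bound -- Proof of Theorem~\ref{thm:upper}}

We first give a procedure that works with a guess $h$ for $k$. Each pass should delete half of the remaining points. We can afford to keep some dominated points by mistake, so only skyline points need protection.

For $x$ in the current set $X_j$, let $\champ(x)$ be the lexicographically largest point of $X_j$ that weakly dominates $x$. Among coinciding points we take the one with the largest label. A point dominating $\champ(x)$ would be lexicographically larger and would weakly dominate $x$. Hence $\champ(x)$ lies in the skyline of $X_j$.

\begin{alg}{$\Try(X,h)$}{point set $X$, integer $h\ge8$}{a set of at most $h$ points, or FAIL}
\item[] Let $X_0=X$. For $j=0,1,2,\dots$, put $m=2^jh$ and $\gamma=\delta/m^2$, and do the following pass.
\item If $|X_j|\le m$, call $\Table(X_j,\gamma)$ and read off the skyline $Y$ of $X_j$. Output $Y$ if $|Y|\le h$ and FAIL otherwise, and halt.
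\item Draw $m$ points of $X_j$ independently and uniformly. Compute $\champ(z)$ for every drawn point $z$ by Lemma~\ref{lem:tournament}, with error probability $\gamma$. Let $W$ be the set of returned points.
\item Split $X_j$ into $\lceil|X_j|/m\rceil$ groups of size at most $m$. For each group $G$, call $\Table(G\cup W,\gamma)$ and delete the points of $G$ that it reports as dominated. Let $X_{j+1}$ be the rest.
\item If $|X_{j+1}|>|X_j|/2$, output FAIL and halt.
\end{alg}

In Step~2 the items are the points of $X_j$ and the tasks are the $m$ draws. A point is eligible for $z$ if it weakly dominates $z$, and the ranking is lexicographic. The judge for $G$ calls $\Table$ on $G$ together with the drawn points, which makes at most $3m$ points.

\begin{lemma}\label{lem:try}
$\Try(X,h)$ makes $O(nd\,\Lambda(h))$ queries in expectation. It outputs a set other than the skyline with probability at most $2\delta/h$. If $k\le h$, it outputs FAIL with probability at most $13k/h$.
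\end{lemma}

\begin{proof}
{\bf Query complexity.}
In Step~2 we have $|X_j|>m$. By Theorem~\ref{thm:table}, Lemma~\ref{lem:tournament} applies with $\alpha=O(d(\log(2+m/d)+\theta\log m))$ and $\beta=O(d\theta)$. So Step~2 takes $O(|X_j|\,d\,\Lambda(m))$ expected queries. Theorem~\ref{thm:table} gives the same bound for Steps~1 and~3. If pass $j$ is reached, then $|X_j|\le n2^{-j}$. By \eqref{eq:slow} the total is $O(nd\sum_j2^{-j}(\Lambda(h)+2j))=O(nd\,\Lambda(h))$.

\medskip\noindent{\bf Correctness.}
Fix a set $S$ of $\min\{k,h+1\}$ skyline points of $X$. A point of $S$ is deleted in pass $j$ only if the call for its own group errs. Let $\mathcal{B}$ be the event that some point of $S$ is deleted or the call in Step~1 errs. Since $h\ge8$,
\[
\Pr(\mathcal{B})\le(h+1)\sum_{j\ge0}\frac{\delta}{4^jh^2}+\frac{\delta}{h^2}\le\frac{2\delta}{h}.
\]
Suppose that $\mathcal{B}$ does not occur and that $Y$ is computed. Then $S\subseteq Y$. If $k>h$, then $|Y|>h$ and the output is FAIL. If $k\le h$, then $X_j$ contains the skyline of $X$. The two sets then have the same skyline, and it is output.

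\medskip\noindent{\bf Failure.}
Let $k\le h$. Condition on the history before a pass $j$ in which $|X_j|>m$ and $X_j$ still contains the skyline of $X$. For a skyline point $s$, let $f_s$ be the fraction of points $x\in X_j$ with $\champ(x)=s$.

A point $x$ outside the skyline is dominated by $\champ(x)$. It is therefore deleted unless the tournament errs, the call for its group errs, or no drawn $z$ has $\champ(z)=\champ(x)$. Since $f(1-f)^m\le1/m$ for $f\in[0,1]$,
\[
\frac{\E|X_{j+1}|}{|X_j|}\le\frac{k}{|X_j|}+2\gamma+\sum_sf_s(1-f_s)^m\le\frac{3k}{m}.
\]
By Markov's inequality, Step~4 fails with probability at most $6k/(2^jh)$. Summing over $j$ and adding $\Pr(\mathcal{B})$ gives at most $13k/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $r\ge0$ let $L_r=2^{r+3}\Lambda(1)$, and let $h_r$ be the largest integer with $\Lambda(h_r)\le L_r$. By \eqref{eq:slow} and $\Lambda(1)\ge1$,
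\[
h_0\ge8,\qquad h_{r+1}\ge2^{2^{r+2}}h_r .
\]
Algorithm $\Sky$ runs $\Try(X,h_r)$ for $r=0,1,2,\dots$, each time on the whole input, and returns the first output other than FAIL. It stops at the latest when $h_r\ge n$. By Lemma~\ref{lem:try} its error probability is at most $\sum_r2\delta/h_r<\delta$. If $\eta=0$, no call to $\Table$ errs, so the output is always right.

Let $r^*$ be the least $r$ with $h_r\ge k$. Then $L_{r^*}\le8\Lambda(k)$. Call number $r$ takes $O(ndL_r)$ expected queries. For $r>r^*$, it fails with probability at most $13k/h_r\le13h_{r-1}/h_r\le13\cdot2^{-2^{r+1}}$. The expected total is therefore
\[
O(nd)\Big(\sum_{r\le r^*+1}L_r+\sum_{r>r^*}2^{-2^{r+1}}L_{r+1}\Big)=O(nd\,\Lambda(k)). \qedhere
\]
\end{proof}

\subsubsection{Lower Bound (noisy model) -- Proof of Theorem~\ref{thm:noisylower}}\label{sec:noisylower}

\paragraph{The instances.}
There is one point $o=(n,\dots,n)$, and there are $n-1$ further points. The $j$th of these has $(-1)^jj\cdot(-1)^i$ in coordinate $i$. Their first two coordinates are ordered in opposite ways, so they are pairwise incomparable. All of them are dominated by $o$.

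A \emph{spike} at $(j,i)$ adds $3n$ to coordinate $i$ of point $j$. Let $\calC_r$ be the set of inputs with $r$ spikes, on $r$ different points. These inputs have no ties, and $|\calC_r|=\binom{n-1}{r}d^r$.

The skyline of such an input consists of $o$ and the spiked points. Indeed, $o$ exceeds each other point in an unspiked coordinate, and it dominates the unspiked points. A point spiked in coordinate $i$ exceeds, in that coordinate, every point that is not spiked there. Two points spiked in the same coordinate are shifted equally and remain incomparable.

\paragraph{Hiding one spike.}
Let $r=\lfloor(k-1)/2\rfloor$, so inputs in $\calC_r$ have $r+1\le k$ skyline points. Let $F=(n-1-r)d\ge(n-1)d/2$ be the number of positions at which a further spike can be added. Then $|\calC_{r+1}|=|\calC_r|F/(r+1)$. Suppose that the algorithm makes at most $Q$ queries in expectation on each input in $\calC_r$.

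Fix its coins. Let $\tau$ be a complete sequence of queries and answers, of length $|\tau|$, and let $p_A(\tau)$ be its probability on input $A$. Let $q_{j,i}$ count the queries of $\tau$ that involve point $j$ in coordinate $i$. Only these queries can have their true answer changed by a spike at $(j,i)$. Hence $p_{A+(j,i)}(\tau)\ge\eta^{q_{j,i}}p_A(\tau)$. Since $\sum q_{j,i}\le2|\tau|$, convexity gives, summing over the $F$ available positions,
\begin{equation}\label{eq:exchange}
\sum_{(j,i)}p_{A+(j,i)}(\tau)\ge F\,\eta^{2|\tau|/F}\,p_A(\tau).
\end{equation}

If the output of $\tau$ is right for $A$, then it is wrong for $A'=A+(j,i)$. Moreover, the pair $(A',\tau)$ determines $A$ and $(j,i)$, because $j$ is the only skyline point of $A'$ that is missing from the output. So when we sum \eqref{eq:exchange} over all $A\in\calC_r$ and all $\tau$ that are right for $A$, the left side counts each erroneous pair $(A',\tau)$ at most once. Averaging over the coins yields
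\[
\delta\,|\calC_{r+1}|\ge|\calC_r|\,F\;\E\big[\mathbf{1}_{\text{right}}\;\eta^{2|\tau|/F}\big],
\]
where the expectation is over an execution on a uniform $A\in\calC_r$.

\paragraph{Wrapping-up.}
Let $\pi\ge2/3$ be the probability that this execution is right. Conditioned on that event, $|\tau|$ has expectation at most $Q/\pi$. By Jensen's inequality,
\[
\frac{\delta}{r+1}\ge\pi\,\eta^{2Q/(\pi F)}\ge\frac23\,\eta^{3Q/F},
\qquad\text{and so}\qquad
Q\ge\frac{F\theta}{3}\log\frac{2(r+1)}{3\delta}.
\]
The argument of the logarithm is at least $\max\{2,k/(3\delta)\}$. Hence $Q=\Omega(nd\,\theta\log(k/\delta))$. \qed

\section{When the Exact Model is Strictly Easier than the Noisy Model}\label{sec:exact}

We now show that the other term of $\Lambda(k)$ is needed even without noise.

\begin{theorem}\label{thm:exactlower} {\bf (Lower Bound for \textsc{Skyline} at Every Noise Rate)}
Let $n,d\ge2$, $1\le k\le n$ and $\eta\in[0,1/3]$. For every algorithm with error $1/3$ there is an input without ties, with at most $k$ skyline points, on which it makes $\Omega(nd\log(2+k/d))$ queries in expectation.
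\end{theorem}

Together with Theorems~\ref{thm:upper} and~\ref{thm:noisylower}, this gives our main result.

\begin{corollary}\label{cor:sep}
For $n,d\ge2$, $1\le k\le n$, $\delta\in(0,1/3]$ and $\eta\in[0,1/3]$, the optimal expected query complexity over inputs with at most $k$ skyline points, among algorithms with error $\delta$, is $\Theta(nd\,\Lambda(k))$. For $\delta=1/3$, the complexities at $\eta=1/3$ and at $\eta=0$ have ratio $\Theta(\log(2k)/\log(2+k/d))$.
\end{corollary}

\subsection{Lower Bound (exact model) -- Proof of Theorem~\ref{thm:exactlower}}

An algorithm can add noise to exact answers by itself, so we may assume $\eta=0$.

First run the algorithm on the input without spikes from Section~\ref{sec:noisylower}, which has one skyline point. If it never queries point $j$ in coordinate $i$, then it behaves identically when $(j,i)$ is spiked, and it is wrong on one of the two inputs. So each of the $(n-1)d$ positions is queried with probability at least $1/3$. A query involves two positions, which gives the bound $(n-1)d/6$. This proves the theorem for $k<2d$. From now on let
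\[
s=\lfloor k/d\rfloor\ge2,\qquad D=\lfloor d/2\rfloor .
\]

\paragraph{The instances.}
For $a\in[D]$, call coordinates $2a-1$ and $2a$ the \emph{plane} $a$. Give every point $x$ its own number $\varepsilon_x\in(0,1/4)$. There are two kinds of points.
\begin{itemize}
\item For each $a\in[D]$ and $u\in[s]$ there is a \emph{guard} $x$, whose \emph{position} in plane $a$ is $u$. It has coordinates $(u,-u)$ in that plane and $s+1+\varepsilon_x$ everywhere else. There are $sD\le k/2$ guards.
\item The other $N\ge n/2$ points are \emph{free}. In each plane $a$, a free point $x$ has a position $u_{x,a}\in[s]$, a bit $b_{x,a}$, and coordinates
\[
\big(u_{x,a}+(1-2b_{x,a})\varepsilon_x,\ -u_{x,a}-\varepsilon_x\big).
\]
If $d$ is odd, its last coordinate is $\varepsilon_x$.
\end{itemize}
There are no ties. A free point $x$ is dominated by a guard of plane $a$ exactly when $b_{x,a}=1$.

Choose all positions $u_{x,a}$ independently and uniformly. For each free $x$, independently choose a uniform plane $a_x$, and let $b_{x,a}=1$ only for $a=a_x$. Call this random input $I$. Its skyline contains only guards, so it has at most $k$ points.

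Let $I^x$ be obtained from $I$ by setting $b_{x,a_x}=0$. In $I^x$ no guard dominates $x$. No free point does either, since every other free point is dominated by a guard. Thus $x$ is in the skyline of $I^x$.

Call a query in plane $a$ \emph{local} if both of its points have a position in that plane. The answer to any other query is determined by the labels. A local query between two different points is a \emph{hit} if their positions are equal, and it then \emph{touches} $(x,a)$ for each free point $x$ involved. The answer to a local query is determined by the labels, the sign of the difference of the positions and, for a hit, the bits of the touched pairs. Let $H$ be the number of pairs touched in the execution on $I$.

\begin{lemma}\label{lem:many}
$\E H\ge ND/36$.
\end{lemma}

\begin{proof}
Fix a free point $x$, and run the algorithm on $I$ and on $I^x$ with the same coins. The two executions make the same queries up to and including the first one that touches $(x,a_x)$. If there is no such query, one of the two outputs is wrong. Hence $(x,a_x)$ is touched with probability at least $1/3$.

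The execution on $I^x$ is independent of $a_x$. So with probability at most $1/6$, the plane $a_x$ is among the first $\lfloor D/6\rfloor$ planes in which that execution touches $x$. It follows that with probability at least $1/6$ the execution on $I$ touches $x$ in more than $D/6$ planes. Summing over $x$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:costly}
The expected number of queries on $I$ is at least $\E H\cdot\log s/(2\log3)$.
\end{lemma}

\begin{proof}
Fix the coins and the planes $a_x$, so that only the positions are random. For each local query, record the sign of the difference of the two positions. These signs determine the execution and $H$. The possible records form the leaves of a tree in which each node has at most three children and the depth of a leaf is its number of queries. By the source coding bound, the expected depth is at least the entropy of the leaf divided by $\log3$.

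Fix a leaf. Its hits force equalities between positions. Consider the graph of these equalities, whose vertices are the touched variables $u_{x,a}$ and the guards. Take a component with $p$ variables. If it contains a guard, its equalities hold with probability at most $s^{-p}$. Otherwise $p\ge2$, and they hold with probability $s^{-(p-1)}\le s^{-p/2}$.

Different components involve independent variables, so the leaf has probability at most $s^{-H/2}$. The entropy of the leaf is therefore at least $\frac12\log s$ times the conditional expectation of $H$. Averaging over the coins and the planes $a_x$ completes the proof.
\end{proof}

\paragraph{Wrapping-up.}
By Lemmas~\ref{lem:many} and~\ref{lem:costly}, the expected number of queries on $I$ is $\Omega(ND\log s)=\Omega(nd\log(2+k/d))$. The same bound holds for some fixed input in the support of $I$. \qed

\appendix
\section{Noisy search -- Proof of Lemma~\ref{lem:search}}\label{app:search}

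For $\eta=0$, use ordinary binary search. If $\eta>48^{-2}$, a majority over a constant number of repetitions lowers the noise to $48^{-2}$, and this changes $\theta$ by at most a constant factor. So assume $0<\eta\le48^{-2}$.

Take a binary search tree of depth $D=\lceil\log(L+1)\rceil$ whose leaves are the $L+1$ gaps of the list. Each node represents an interval. Below each leaf attach an infinite path of nodes that represent the same gap.

Walk from the root for $s=2D+\lceil8\theta\log(1/\gamma)\rceil$ steps. In each step, compare the element with the finite endpoints of the current interval. If the answers place it outside, move to the parent. Otherwise move to a child, using a third comparison if there are two children. At the end, output a gap contained in the current interval.

Let $z$ be the node at depth $s+1$ on the path of the correct gap. A step in which all answers are right decreases the distance to $z$ by one. Any other step increases it by at most one. If fewer than $s/4$ steps contain a wrong answer, the final distance is less than $1+s/2\le s+1-D$, so the walk ends on the correct path.

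Each step contains a wrong answer with conditional probability at most $3\eta$. The error probability is therefore at most
\[
2^s(3\eta)^{s/4}=(48\eta)^{s/4}\le\eta^{s/8}\le\gamma .
\]
The walk makes at most $3s$ comparisons. \qed

\end{document}
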